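\documentclass[twoside,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{paralist}
\allowdisplaybreaks[4]

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{\Large A short proof of the stability of traveling waves to a logarithmic chemotaxis model with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small \textbf{Abstract}: This paper deals with a chemotaxis model whose sensitivity and diffusivity are both singular at the end states of its traveling waves. Li, Li, Li and Mei proved that these waves are asymptotically stable, by a hierarchy of nonlinear weighted energy estimates. We give a shorter proof, under the same hypotheses and for every diffusion exponent $0<p<1$. It rests on one explicit Lyapunov functional for the linearized system, applied first to the perturbation and then to its derivative. The nonlinear term is a small multiple of the quantity which this functional dissipates, so the contraction principle produces the solution for all time at once. The proof needs no case distinction in $p$, no separate second-order computation, no regularization of the weights and no nonlinear local existence theorem.

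\textbf{AMS (2020) Subject Classification}: 35C07, 35B35, 35Q92, 92C17
\end{quote}

\section{Introduction}

{\bf Models and background}. We consider on the real line the system
\begin{equation}\label{model}
\left\{\begin{aligned}
u_t&=(u^p)_{xx}-\chi\left[u(\ln w)_x\right]_x,\\
w_t&=-uw,
\end{aligned}\right.
\end{equation}
with $\chi>0$ and $0<p<1$. It describes cells of density $u$ which consume an immobile nutrient of concentration $w$ and move up the gradient of $\ln w$. Models of this type go back to the study of bacterial bands by Keller and Segel \cite{KS}.

For linear diffusion ($p=1$), traveling waves were constructed by Wang and Hillen \cite{WH}. Li and Wang \cite{LW} proved stability for waves with positive end states, and Jin, Li and Wang \cite{JLW} treated a vanishing end state. See Ref.~\cite{LW20} for the half line and Ref.~\cite{CKKV} for large perturbations. For fast diffusion ($0<p<1$), existence and stability are due to Li, Li, Li and Mei \cite{LLLM}. Our purpose is to simplify the proof of their stability theorem, of which we know no other proof.

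{\bf Traveling waves and singularities}. The waves $(U,W)(x-st)$ of \eqref{model} join $(u_-,0)$ at $-\infty$ to $(0,w_+)$ at $+\infty$, where $u_-,w_+>0$. Thus the sensitivity is singular behind the front and the diffusivity is singular ahead of it. The Hopf-Cole variable $v=-(\ln w)_x$ of Refs.~\cite{LS,WH} eliminates the first singularity and leads to
\begin{equation}\label{trans}
\left\{\begin{aligned}
u_t&=(u^p)_{xx}+\chi(uv)_x,\\
v_t&=u_x.
\end{aligned}\right.
\end{equation}
As usual for viscous shocks \cite{Goodman,MN}, one writes the perturbation of a wave $(U,V)$ of \eqref{trans} as a derivative $(\phi_z,\psi_z)$ in the moving coordinate $z$.

In Ref.~\cite{LLLM} the second singularity is handled by five weighted estimates for the nonlinear system: one for $(\phi,\psi)$, and two for each of its first two derivatives. The lowest-order weights depend on whether $p\le\frac12$. The higher-order weights are regularized and then recovered by Fatou's lemma. The remainder of the nonlinear diffusion is differentiated twice and estimated term by term, and local well-posedness is quoted as standard.

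{\bf Strategy of the proof}. We use the relative perturbation $r=u/U-1$ and carry out the stability estimate only for the linearized system. There are three observations.
\begin{enumerate}[(i)]
\item The zeroth-order term in the $L^2$ identity for $r$ has a favorable sign where $U$ is small; see \eqref{garding}. If this sign is kept, the simplest lowest-order weights work for every $p$.
\item The derivative of a solution of the linearized system solves the same system, with an extra source that is bounded pointwise by the quantity already dissipated. The second-order estimate is therefore a corollary of the first.
\item The whole nonlinearity has the form $G(r)\cdot DY$, where $G(0)=0$ and $DY$ is the dissipated quantity. Moreover $\|r\|_{L^\infty}\le\|DY\|_{L^2}$. Hence one product estimate gives a contraction on the time interval $[0,\infty)$.
\end{enumerate}

The individual terms of our Lyapunov functional \eqref{energy} are not new. The term $\phi^2/U+\psi^2$ comes from Refs.~\cite{JLW,LW}. The weights on $\phi_z$ and $\psi_z$, and the fact that the latter produces damping ahead of the front, come from Ref.~\cite{LLLM}. The cross term $\phi\psi_z$, also used there, is the classical compensating term for hyperbolic-parabolic systems \cite{SK}. Passing from a linear estimate to small global solutions by contraction is a standard scheme, and our uniqueness argument is the $H^{-1}$ method for nonlinear diffusion \cite{Vazquez}. Our contribution consists of (i)--(iii). Beyond elementary analysis we use only the theorem of J.-L. Lions on linear parabolic equations, which is stated in Section \ref{sec-energy}.

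Weighted energy methods related to that of Ref.~\cite{LLLM} have also been applied to Burgers' equation with fast diffusion \cite{LLMN,LM,XMNS} and to the Navier-Stokes equations with singular viscosity \cite{ZLLLM}. We do not treat those problems here.

Section \ref{sec-main} contains the statements. Section \ref{sec-wave} recalls the construction of the waves, so that the paper is self-contained, and Section \ref{sec-stab} proves their stability.

\section{Preliminaries and main results}\label{sec-main}

Fix $u_->0$ and put $s=\sqrt{\chi u_-}$ and $v_-=-u_-/s$, as required by the Rankine-Hugoniot relations. A wave $(U,V)(x-st)$ of \eqref{trans} is a solution, with $U\geq0$, of
\begin{equation}\label{profile}
\begin{gathered}
-sU'=(U^p)''+\chi(UV)',\qquad -sV'=U',\\
(U,V)(-\infty)=(u_-,v_-),\qquad (U,V)(+\infty)=(0,0).
\end{gathered}
\end{equation}
The four theorems of this section are due to Ref.~\cite{LLLM} and carry the same numbers there.

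\begin{theorem}\label{thm-wave}
Problem \eqref{profile} has a smooth solution, unique up to translation. It satisfies $U'<0<V'$ and, with positive constants $c_\pm$,
\[
U(z)\sim c_+z^{-\frac1{1-p}}\ \text{ as }z\to+\infty,\qquad
u_--U(z)\sim c_-\mathrm{e}^{\frac{\chi}{sp}u_-^{2-p}z}\ \text{ as }z\to-\infty .
\]
\end{theorem}

Integrals without limits are over $\mathbb R$, and $\|\cdot\|$, $\|\cdot\|_k$ are the norms of $L^2$, $H^k$. For a weight $\omega$ we write $\|f\|_\omega^2=\int\omega f^2$ and $\|f\|_{1,\omega}^2=\|f\|_\omega^2+\|f'\|_\omega^2$, and denote the corresponding spaces by $L^2_\omega$ and $H^1_\omega$. Unless stated otherwise, constants $C$ depend only on $p,\chi,u_-$. The weights of Ref.~\cite{LLLM} are
\[
w_1=U^{-1-\alpha},\quad w_2=U^{-\alpha},\quad w_3=U^{-2},\quad w_4=U^{-1},\qquad \alpha=\max\{2p-1,0\}.
\]
Given a shift $x_0$, all profiles and weights are evaluated at $z=x-st+x_0$.

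By \eqref{ode} below, $|U'|\le CU$. Hence translations form a strongly continuous group on $L^2_\omega$ and $H^1_\omega$ whenever $\omega$ is a power of $U$. In particular, continuity in time with values in these spaces means the same in the coordinates $x$ and $z$. Solutions are understood in the sense of distributions, with $u\ge0$ and $w>0$. Those we construct have $u>0$ and $u_t,u_{xx}\in L^2_{\rm loc}$.

\begin{theorem}\label{thm-stab}
There is $\epsilon_0>0$ with the following property. Suppose that, for some $x_0\in\mathbb R$, the functions
\[
(\phi_0,\psi_0)(x)=\int_{-\infty}^x\big(u_0(y)-U(y+x_0),\,v_0(y)-V(y+x_0)\big)\,\mathrm dy
\]
vanish at $+\infty$ and satisfy
\begin{equation}\label{small}
N_0:=\|\phi_0\|_{w_1}+\|\psi_0\|_{w_2}+\|u_0-U\|_{1,w_3}+\|v_0-V\|_{1,w_4}\le\epsilon_0 .
\end{equation}
Then \eqref{trans} has exactly one global solution with initial value $(u_0,v_0)$ such that
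\begin{equation}\label{class}
u-U\in C([0,\infty);H^1_{w_3}),\qquad v-V\in C([0,\infty);H^1_{w_4}).
\end{equation}
It satisfies $\|u-U\|_{1,w_3}+\|v-V\|_{1,w_4}\le CN_0$ for all $t\ge0$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\,\sup_{x\in\mathbb R}|(u,v)(x,t)-(U,V)(x-st+x_0)|=0 .
\end{equation}
\end{theorem}

\begin{remark}\rm
In Ref.~\cite{LLLM} the shift is not displayed in \eqref{small}, and it is set to zero in the proof. The theorem also holds if \eqref{small} is read with a fixed unshifted profile. Indeed, test $U-U(\cdot+x_0)=\phi_0'-(u_0-U)$ against a fixed nonnegative bump function. Since $U$ is strictly monotone, this shows that $x_0\to0$ as $\epsilon_0\to0$. Next, \eqref{ode} gives $|U''|\le C|U'|$ and $\int (U'/U)^2\le C\int U^{-p}|U'|<\infty$, so that $U',V'\in H^1_{w_3}\subset H^1_{w_4}$. The shifted version of $N_0$ is thus at most $C(\epsilon_0+|x_0|)$.
\end{remark}

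For the original model the results read as follows.

\begin{theorem}[Existence of traveling waves]\label{thm-wave2}
For all $u_-,w_+>0$, system \eqref{model} has a smooth traveling wave $(U,W)(x-st)$ joining $(u_-,0)$ to $(0,w_+)$. It is unique up to translation, and $U'<0<W'$.
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{thm-stab2}
Let $w_0>0$ and $v_0=-(\ln w_0)_x$. Suppose that the hypotheses of Theorem \ref{thm-stab} hold, with $\psi_0(x)=\ln W(x+x_0)-\ln w_0(x)$. Then \eqref{model} has exactly one global solution with initial value $(u_0,w_0)$ such that
\[
u-U\in C([0,\infty);H^1_{w_3}),\quad \frac{w_x}{w}-\frac{W'}{W}\in C([0,\infty);H^1_{w_4}),\quad w-W\in C([0,\infty);H^2).
\]
It satisfies $\sup_{x\in\mathbb R}|(u,w)(x,t)-(U,W)(x-st+x_0)|\to0$ as $t\to\infty$.
\end{theorem}

\section{Existence of traveling waves}\label{sec-wave}

As in Ref.~\cite{LLLM}, the problem reduces to a scalar equation.

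\begin{proof}[Proof of Theorems \ref{thm-wave} and \ref{thm-wave2}]
The second equation of \eqref{profile} gives $V=-U/s$. The first then says that $(U^p)'+sU-\chi U^2/s$ is constant. Since $U^p$ has finite limits at $\pm\infty$, the constant is zero, and $s^2=\chi u_-$ is necessary. Thus
\begin{equation}\label{ode}
U'=-\frac{\chi}{sp}\,U^{2-p}(u_--U).
\end{equation}
The right side is $C^1$ for $U\ge0$, negative on $(0,u_-)$, and zero at $0$ and $u_-$. So the solutions with the required limits are the translates of one smooth function with $U'<0$. At $+\infty$, $(U^{p-1})'$ has a positive limit. At $-\infty$, $(\ln(u_--U))'=\frac\chi{sp}U^{2-p}$ differs from its limit by $O(|U'|)$, which is integrable. This gives both asymptotic formulas.

For \eqref{model}, the remaining equation $sW'=UW$ forces $s>0$, and $(U,-W'/W)$ must be a wave of \eqref{trans}. Since $U$ is integrable at $+\infty$ but not at $-\infty$, the function $W(z)=w_+\exp(-\frac1s\int_z^\infty U)$ is the only solution with the required limits.
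\end{proof}

\section{Nonlinear stability}\label{sec-stab}

\subsection{Reformulation of the problem}

Put $L=pu_-^{p-1}/s$, and measure $x,t,u,v$ in the units $L$, $L/s$, $u_-$, $u_-/s$. This replaces all norms by equivalent ones and turns \eqref{trans} into
\begin{equation}\label{normal}
u_t=\tfrac1p(u^p)_{xx}+(uv)_x,\qquad v_t=u_x .
\end{equation}
Now $s=u_-=1$, $V=-U$ and $U'=-U^{2-p}(1-U)$. Set
\[
m=1-p,\qquad \rho=U^{m/2},\qquad \ell=-U'/U=\rho^2(1-U).
\]
Noting that $\ell'=\ell(U\rho^2-m\ell)$, we have the following relations, which are used throughout:
\begin{equation}\label{facts}
0<U\le\rho^2\le1,\qquad |\ell'|\le\ell\le\rho^2,\qquad \rho'=-\tfrac m2\ell\rho,\qquad (\rho^{-2})'=m(1-U).
\end{equation}

In the coordinates $(z,t)$, system \eqref{normal} reads $u_t=(\frac1p(u^p)_z+u+uv)_z$, $v_t=(u+v)_z$. Hence $(u,v)=(U+\phi_z,V+\psi_z)$ is a solution provided that $\psi_t=\phi_z+\psi_z$ and
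\begin{align*}
\phi_t&=\tfrac1p(u^p)_z+u+uv\\
&=U\Big\{(1+r)^{-m}\rho^{-2}r_z+(1-U)\big[1+r-(1+r)^p\big]+(1+r)\psi_z\Big\},
\end{align*}
where $u=U(1+r)$. The linear part of the braces is $\rho^{-2}r_z+m(1-U)r+\psi_z$, which equals $(\rho^{-2}r+\psi)_z$. For any pair $Y=(\phi,\psi)$ we define
\[
r=\phi_z/U,\qquad DY=(\rho^{-1}r_z,\ \rho r,\ \psi_z).
\]
The problem is then to solve
\begin{equation}\label{lin}
\left\{\begin{aligned}
\phi_t&=U(\rho^{-2}r+\psi)_z+Uh/\rho,\\
\psi_t&=\phi_z+\psi_z,
\end{aligned}\right.\qquad Y(0)=Y_0:=(\phi_0,\psi_0),
\end{equation}
with the source $h=\cN(Y)$, where
\begin{equation}\label{nonlin}
\cN(Y)=G(r)\cdot DY,\qquad G(r)=\Big((1+r)^{-m}-1,\ \ (1-U)\frac{1+pr-(1+r)^p}{r},\ \ \rho r\Big).
\end{equation}
Each component of $G$ has the form $c(z)g(r)$, with $c\in W^{1,\infty}$, $g\in C^\infty(-1,1)$ and $g(0)=0$. Nothing else about $G$ will be needed.

\subsection{Energy estimates}\label{sec-energy}

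Let $\cH$ be the space of pairs $Y\in H^1\times H^1$ for which
\[
\|Y\|_{\cH}^2=\int\Big(\frac{\phi^2}{U}+\psi^2+r^2+\frac{\psi_z^2}{U}\Big)
\]
is finite. Let $S_T$ be the space of continuous $\cH$-valued functions on $[0,T]$, or on $[0,\infty)$ if $T=\infty$, for which
\[
\|Y\|_{S_T}^2=\sup_t\|Y\|_{\cH}^2+\int_0^T\|DY\|^2\,\mathrm dt
\]
is finite. Since $r_z=\phi_{zz}/U+\ell r$, the quantity $|DY|$ is pointwise comparable to
\begin{equation}\label{Dequiv}
\frac{|\phi_{zz}|}{\rho U}+\frac{\rho|\phi_z|}{U}+|\psi_z| .
\end{equation}
All the weights are powers of $U$, so $\cH$ and $S_T$ are Banach spaces invariant under translations in $z$. Solutions and sources will lie in
\[
X=\{Y:\ Y,Y_z\in S_\infty\},\qquad Z=L^2(0,\infty;H^1)\cap L^1(0,\infty;L^2),
\]
each equipped with the sum of the two norms. Put $M_0=\|Y_0\|_{\cH}+\|Y_0'\|_{\cH}$.

\begin{proposition}\label{prop-nonlin}
If $M_0$ is small enough, then \eqref{lin} with $h=\cN(Y)$ has a solution $Y\in X$ such that $\|Y\|_X\le CM_0$, $|r|\le\frac12$ and $\cN(Y)\in Z$.
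\end{proposition}

We shall deduce this from the corresponding statement for a prescribed source.

\begin{proposition}[Linear estimate]\label{prop-lin}
If $M_0<\infty$ and $h\in Z$, then \eqref{lin} has a unique solution $Y\in X$, and $\|Y\|_X\le C_0(M_0+\|h\|_Z)$ with $C_0=C_0(p)$.
\end{proposition}

We begin with the parabolic part. Let $\cV$ be the Hilbert space with norm $\|\zeta\|_{\cV}^2=\|\zeta\|^2+\|\rho^{-1}\zeta_z\|^2$. By \eqref{facts}, $\rho^{-2}$ grows at most linearly. The derivative of a cut-off at scale $R$ therefore contributes $O(R^{-1/2})\|\zeta\|$ to this norm, and so $C_c^\infty$ is dense in $\cV$. The bilinear form
\[
B(r,\zeta)=\int(\rho^{-2}r)_z(\zeta_z+\ell\zeta)=\int\big(\rho^{-1}r_z+m(1-U)\rho r\big)\big(\rho^{-1}\zeta_z+(1-U)\rho\zeta\big)
\]
is bounded on $\cV$. From $\int(1-U)rr_z=-\frac12\int U\ell r^2$ and $\ell\ge\rho^2-U$ we obtain
\begin{equation}\label{garding}
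B(r,r)=\int\Big[\rho^{-2}r_z^2+\ell\Big(m-\frac{1+3m}2U\Big)r^2\Big]\ge\int\big[\rho^{-2}r_z^2+(m\rho^2-3U)r^2\big].
\end{equation}
The term $m\rho^2r^2$ is the favorable one mentioned in the introduction.

We use Lions' theorem in the following form; see \cite[Theorem 10.9]{Brezis} and \cite[Chapter III, Lemma 1.2]{Temam}. \emph{Let $\cV$ be a separable Hilbert space, densely and continuously embedded in $L^2$, and let $T<\infty$. Every $r\in L^2(0,T;\cV)$ with $r_t\in L^2(0,T;\cV')$ belongs to $C([0,T];L^2)$ and satisfies $\ddt\|r\|^2=2\langle r_t,r\rangle$. Suppose that $B$ is a bounded bilinear form on $\cV$ with $B(\zeta,\zeta)\ge c\|\zeta\|_{\cV}^2-C\|\zeta\|^2$ for some $c>0$. Then for $r_0\in L^2$ and $f\in L^2(0,T;\cV')$ there is exactly one such $r$ with $r(0)=r_0$ and $r_t+B(r,\cdot)=f$.} By \eqref{garding}, this applies to our form $B$.

The next lemma is the only weighted energy estimate of the paper.

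\begin{lemma}\label{lem-energy}
Let $T<\infty$ and $h\in L^2(0,T;L^2)$. Every solution $Y\in S_T$ of \eqref{lin} satisfies
\begin{equation}\label{key}
\|Y\|_{S_T}^2\le C\|Y_0\|_{\cH}^2+C\int_0^T\big(\|h\|^2+\|h\|\,\|\phi/\rho\|\big)\,\mathrm dt,
\end{equation}
where $C$ does not depend on $T$.
\end{lemma}

\begin{proof}
By \eqref{facts} and \eqref{lin},
\begin{equation}\label{Yt}
\frac{|\phi_t|}{\sqrt U}+|\psi_t|\le\frac{\rho|\phi_t|}{U}+|\psi_t|\le C(|DY|+|h|)\in L^2(0,T;L^2).
\end{equation}
We derive four identities.

First, multiply the equations \eqref{lin} by $\phi/U$ and $\psi$. We have $\int(\phi\psi_z+\psi\phi_z+\psi\psi_z)=0$. The formula $\int\phi(\rho^{-2}\zeta)_z=-\int U^pr\zeta$ holds for $\zeta\in C_c^\infty$, and it extends to $\zeta\in\cV$ because $\phi/\rho\in L^2$. Taking $\zeta=r$ gives
\begin{equation}\label{id1}
\frac12\ddt\int\Big(\frac{\phi^2}U+\psi^2\Big)=-\int U^pr^2+\int\frac{\phi h}\rho .
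\end{equation}

Second, for $\zeta\in C_c^\infty$ we have $\langle r_t,\zeta\rangle=-\int\phi_t(\zeta/U)_z$, that is,
\begin{equation}\label{weak}
\langle r_t,\zeta\rangle+B(r,\zeta)=-\int(\zeta_z+\ell\zeta)(\psi_z+h/\rho).
\end{equation}
By density this holds for $\zeta\in\cV$, and $r_t\in L^2(0,T;\cV')$. Hence
\begin{equation}\label{id2}
\frac12\ddt\int r^2=-B(r,r)-\int(r_z+\ell r)(\psi_z+h/\rho).
\end{equation}

Third, $\beta=\psi_z/\sqrt U$ satisfies $\beta_t-\beta_z=\sqrt U(r_z-\ell r)-\frac12\ell\beta\in L^2(0,T;L^2)$. The left side is the time derivative of $\beta$ at fixed $x$. Therefore
\begin{equation}\label{id3}
\frac12\ddt\int\frac{\psi_z^2}U=-\int\frac\ell{2U}\psi_z^2+\int(r_z-\ell r)\psi_z .
\end{equation}

Fourth, mollification in $z$ and \eqref{Yt} show that $\ddt\int\phi\psi_z=\int(\phi_t\psi_z-\phi_z\psi_t)$. Inserting \eqref{lin}, we get
\begin{equation}\label{id4}
-\ddt\int\phi\psi_z=\int\Big[-U\psi_z^2+U^2r^2-U^pr_z\psi_z+(p+mU)Ur\psi_z-\frac{U\psi_zh}\rho\Big].
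\end{equation}

Now define
\begin{equation}\label{energy}
\cE=\int\Big(\frac{5\phi^2}U+5\psi^2+\frac{r^2}2+\frac{\psi_z^2}{2U}-\phi\psi_z\Big).
\end{equation}
Since $|\phi\psi_z|\le\phi^2+\frac14\psi_z^2$, we have $\frac14\|Y\|_{\cH}^2\le\cE\le6\|Y\|_{\cH}^2$. Add ten times \eqref{id1} to \eqref{id2}, \eqref{id3} and \eqref{id4}. The terms $\int r_z\psi_z$ in \eqref{id2} and \eqref{id3} cancel. Using \eqref{garding}, $10U^p-3U-U^2\ge5U$ and $p+mU\le1$, we find
\begin{equation}\label{sum}
\frac{\mathrm d\cE}{\mathrm dt}+\int Q\le\int\frac h\rho\,(10\phi-r_z-\ell r-U\psi_z)\le\|h\|\big(10\|\phi/\rho\|+2\|DY\|\big),
\end{equation}
where
\[
Q=\rho^{-2}r_z^2+(m\rho^2+5U)r^2+\Big(U+\frac\ell{2U}\Big)\psi_z^2-U^p|r_z\psi_z|-(2\ell+U)|r\psi_z| .
\]
Because $U^{2p}\rho^2\le U$ and $\ell\le1$, Young's inequality gives
\[
U^p|r_z\psi_z|\le\frac{r_z^2}{2\rho^2}+\frac U2\psi_z^2,\qquad
2\ell|r\psi_z|\le4Ur^2+\frac\ell{4U}\psi_z^2,\qquad
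U|r\psi_z|\le Ur^2+\frac U4\psi_z^2 .
\]
Finally $U+\ell/U=U+U^{-p}(1-U)\ge1$, and so
\[
Q\ge\tfrac12\rho^{-2}r_z^2+m\rho^2r^2+\tfrac14\psi_z^2\ge\tfrac m4|DY|^2 .
\]
We absorb $\|DY\|$ on the right of \eqref{sum} by Young's inequality and integrate in time. This proves \eqref{key}.
\end{proof}

Since $\|\phi/\rho\|\le\|Y\|_{\cH}$, estimate \eqref{key} and Young's inequality imply
\begin{equation}\label{level0}
\|Y\|_{S_T}\le C\big(\|Y_0\|_{\cH}+\|h\|_{L^2(0,T;L^2)}+\|h\|_{L^1(0,T;L^2)}\big).
\end{equation}

\begin{lemma}\label{lem-exist}
Let $T<\infty$. For $(Y_0,h)\in\cH\times L^2(0,T;L^2)$, problem \eqref{lin} has a unique solution $Y\in S_T$, and it depends continuously on $(Y_0,h)$.
\end{lemma}

\begin{proof}
Uniqueness and continuity follow from \eqref{level0}. For existence, first let $T\le1$. Given $b\in C([0,T];L^2_{w_4})$, let $r$ be the solution, provided by Lions' theorem, of \eqref{weak} with $b$ in place of $\psi_z$ and with $r(0)=\phi_0'/U$. Then define $\hat b\in C([0,T];L^2_{w_4})$ by
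\[
\hat b(z,t)=\psi_0'(z+t)+\int_0^t(Ur)_z(z+t-\tau,\tau)\,\mathrm d\tau,
\]
so that $\hat b_t=(Ur+\hat b)_z$. For two functions $b_1,b_2$ we have
\[
\sup_t\|\hat b_1-\hat b_2\|_{w_4}\le C\sqrt T\,\|r_1-r_2\|_{L^2(0,T;\cV)}\le CT\sup_t\|b_1-b_2\|_{w_4}.
\]
The first inequality uses $\|(Ur)_z\|_{w_4}\le C\|r\|_{\cV}$. The second follows by testing the equation for $r_1-r_2$ with $r_1-r_2$, and using \eqref{garding} and Gronwall's inequality. So $b\mapsto\hat b$ has a fixed point if $T$ is small, independently of the data. Repeating the step gives $(r,b)$ on any finite interval. Put
\[
\phi=\phi_0+\int_0^tU\big[(\rho^{-2}r)_z+b+h/\rho\big]\,\mathrm d\tau,\qquad \psi=\psi_0+\int_0^t(Ur+b)\,\mathrm d\tau .
\]
As in \eqref{Yt}, $\phi/\sqrt U$ and $\psi$ lie in $C([0,T];L^2)$. The equations for $r$ and $b$ say that $\phi_z=Ur$ and $\psi_z=b$. Thus $(\phi,\psi)\in S_T$ solves \eqref{lin}.
\end{proof}

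\begin{proof}[Proof of Proposition \ref{prop-lin}]
Lemma \ref{lem-exist} and \eqref{level0} give a unique solution in $S_\infty$, with $\|Y\|_{S_\infty}\le C(M_0+\|h\|_Z)$. The second equation of \eqref{lin} has constant coefficients, and the first one is
\[
\phi_t=\rho^{-2}\phi_{zz}+(1+m)(1-U)\phi_z+U\psi_z+Uh/\rho .
\]
Hence $Y_z$ solves the same system \eqref{lin}, with the source
\[
h_1=\frac\rho U\Big\{(Uh/\rho)_z+(\rho^{-2})'\phi_{zz}+U'\big(\psi_z-(1+m)\phi_z\big)\Big\}.
\]
By \eqref{facts} and \eqref{Dequiv},
\begin{equation}\label{h1}
|h_1|\le|h_z|+|h|+C|DY| .
\end{equation}

To see that $Y_z\in S_T$ for finite $T$, let $\delta_\eta f=(f(\cdot+\eta)-f)/\eta$ for $0<\eta\le1$. Then $\delta_\eta Y\in S_T$ solves \eqref{lin} with the source
\[
\frac\rho U\Big\{\delta_\eta(Uh/\rho)+(\delta_\eta\rho^{-2})\,\phi_{zz}(\cdot+\eta)+(\delta_\eta U)\big(\psi_z-(1+m)\phi_z\big)(\cdot+\eta)\Big\}.
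\]
Here $|\delta_\eta\rho^{-2}|\le1$ and $|\delta_\eta U|\le U$. By continuity of translations and dominated convergence, this source tends to $h_1$ in $L^2(0,T;L^2)$ as $\eta\to0$, while $\delta_\eta Y_0\to Y_0'$ in $\cH$. Lemma \ref{lem-exist} shows that $\delta_\eta Y$ converges in $S_T$, and its limit is $Y_z$.

We may therefore apply \eqref{key} to $Y_z$. Since $|\phi_z/\rho|\le\rho|r|\le|DY|$, it gives together with \eqref{h1}
\[
\|Y_z\|_{S_T}^2\le C\|Y_0'\|_{\cH}^2+C\int_0^T\big(\|h\|_1^2+\|DY\|^2\big)\,\mathrm dt\le C(M_0+\|h\|_Z)^2 .
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nonlin}]
We abbreviate $L^q(0,\infty;E)$ by $L^qE$. Passing from $Y$ to $Y_z$ replaces $r$ by $r_z-\ell r$. Consequently
\[
(DY)_z-D(Y_z)=\Big(\rho^{-1}\big[(1+\tfrac m2)\ell r_z+\ell'r\big],\ (1-\tfrac m2)\ell\rho r,\ 0\Big),
\]
which is bounded by $C|DY|$ in view of \eqref{facts}. Moreover,
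\[
\|r\|_{L^\infty}^2\le2\int|rr_z|\le2\|\rho r\|\,\|\rho^{-1}r_z\|\le\|DY\|^2 .
\]
Thus every $Y\in X$ satisfies
\begin{equation}\label{embed}
\|r\|_{L^\infty H^1}+\|r\|_{L^2L^\infty}+\|DY\|_{L^2H^1}\le C\|Y\|_X .
\end{equation}

Let $Y,\tilde Y$ lie in the closed ball of radius $\delta$ in $X$, where $\delta$ is so small that $\|r\|_{L^\infty}\le\|r\|_1\le\frac12$ on this ball. By the form of $G$ and the chain rule,
\[
\|G(r)-G(\tilde r)\|_1\le C\|r-\tilde r\|_1,\qquad \|G(r)-G(\tilde r)\|_{L^\infty}\le C\|r-\tilde r\|_{L^\infty},\qquad G(0)=0 .
\]
Since $H^1$ is an algebra, H\"older's inequality gives
\[
\|fg\|_Z\le C\big(\|f\|_{L^\infty H^1}+\|f\|_{L^2L^\infty}\big)\|g\|_{L^2H^1}.
\]
Apply this to $\cN(Y)-\cN(\tilde Y)=(G(r)-G(\tilde r))\cdot DY+G(\tilde r)\cdot D(Y-\tilde Y)$ and use \eqref{embed}. The result is
\[
\|\cN(Y)-\cN(\tilde Y)\|_Z\le C_1\delta\,\|Y-\tilde Y\|_X,\qquad \cN(0)=0 .
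\]
Take $\delta=2C_0M_0$, with $M_0$ so small that also $C_0C_1\delta\le\frac12$. By Proposition \ref{prop-lin}, the map sending $Y$ to the solution of \eqref{lin} with source $\cN(Y)$ is a contraction of the ball into itself. Its fixed point is the required solution.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
\emph{Existence.} Since $\alpha\ge0$ and $U\le1$, we have $M_0\le CN_0$. Let $Y$ be given by Proposition \ref{prop-nonlin}. Then $(u,v)=(U,V)+Y_z$ solves \eqref{normal}. It satisfies \eqref{class} and the stated uniform bound because $\|Y\|_X\le CN_0$.

\emph{Convergence.} The function $Y$ is bounded in $H^2$, and $Y_t\in L^2(0,\infty;L^2)$ by \eqref{Yt}. Hence
\[
\|Y_z(t)-Y_z(\tau)\|^2\le\|Y(t)-Y(\tau)\|\,\|Y_{zz}(t)-Y_{zz}(\tau)\|\le C|t-\tau|^{1/2}.
\]
So $\|Y_z(t)\|$ is uniformly continuous. It is also square integrable, as $|Y_z|\le|DY|$, and therefore tends to zero. It follows that
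\begin{equation}\label{decay}
\|Y\|_{L^\infty}^2+\|Y_z\|_{L^\infty}^2\le2\|Y_z\|\big(\|Y\|+\|Y_{zz}\|\big)\to0\quad\text{as }t\to\infty,
\end{equation}
which contains \eqref{conv}.

\emph{Uniqueness.} Let $(\tilde u,\tilde v)$ be any solution in the class \eqref{class} with the same data. By continuity, it suffices to show that if the two solutions agree at a time $t_0$, then they agree on some interval $[t_0,t_1]$ with $t_1>t_0$. Since $\tilde u/U-1$ is continuous with values in $H^1$ and $|r|\le\frac12$, we can choose $t_1$ so that $|\tilde u/U-1|\le\frac34$ on $[t_0,t_1]$. Then $q=(u^p-\tilde u^p)/p$ belongs to $C([t_0,t_1];H^1)$. Also $q(u-\tilde u)\ge\frac12(u-\tilde u)^2$, because $0<u,\tilde u\le2$. In the coordinates $(x,t)$ put
\[
\Phi=\int_{t_0}^t(q_x+uv-\tilde u\tilde v)\,\mathrm d\tau,\qquad \Psi=\int_{t_0}^t(u-\tilde u)\,\mathrm d\tau .
\]
These functions lie in $C^1([t_0,t_1];L^2)$, and \eqref{normal} gives $\Phi_x=u-\tilde u$ and $\Psi_x=v-\tilde v$. Thus $\Phi_t=q_x+\tilde v\Phi_x+u\Psi_x$ and $\Psi_t=\Phi_x$. Consequently
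\[
\frac12\ddt\big(\|\Phi\|^2+\|\Psi\|^2\big)+\frac12\|\Phi_x\|^2\le\int\big[\tilde v\Phi\Phi_x-(u\Phi)_x\Psi+\Phi_x\Psi\big]\le K\|\Phi\|_1\big(\|\Phi\|+\|\Psi\|\big),
\]
where $K$ depends on the suprema of $|u|$, $|\tilde v|$ and $\|u_x\|$ over $[t_0,t_1]$. The inequalities of Young and Gronwall give $\Phi=\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab2}]
Return to the original units and to the coordinates $(x,t)$, in which $\psi_x=v-V$ and $\psi_t=u-U$. Set $w=W\mathrm e^{-\psi}$. Then $w(\cdot,0)=w_0$, $(\ln w)_x=-v$ and $(\ln w)_t=-u$, so $(u,w)$ solves \eqref{model}. Since $W,W',W''$ are bounded and $\psi\in C([0,\infty);H^2)$, the difference $w-W=W(\mathrm e^{-\psi}-1)$ belongs to $C([0,\infty);H^2)$. It tends to zero uniformly by \eqref{decay}. The remaining properties are those of $(u,v)$.

Conversely, every solution in the stated class satisfies $w=w_0\exp(-\int_0^tu\,\mathrm d\tau)$. Hence $(u,-(\ln w)_x)$ solves \eqref{trans} in the class \eqref{class}. By Theorem \ref{thm-stab} this determines $u$, and therefore $w$.
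\end{proof}

\begin{remark}\rm
The quantitative estimate of \cite[Proposition 4.1]{LLLM} also follows. Besides the uniform bound in Theorem \ref{thm-stab}, it asserts that
\[
\sup_t\big(\|\phi\|_{w_1}^2+\|\psi\|_{w_2}^2\big)+\int_0^\infty\!\!\int\Big(U^{p-\alpha}r^2+\frac{\phi_{zz}^2+\phi_{zzz}^2}{\rho^2U^2}+\psi_z^2+\psi_{zz}^2\Big)\le CN_0^2 .
\]
For $p\le\frac12$ the term $U^{p-\alpha}r^2$ is controlled by integrating \eqref{id1}, and for $p>\frac12$ it equals $\rho^2r^2$. The other integrals are controlled by $\|Y\|_X^2$ through \eqref{Dequiv}. So is the supremum if $p\le\frac12$. If $p>\frac12$, apply the Hardy inequality
\[
\int U^{2m-k}g^2\le C\int\big(U^{1-k}g^2+U^{-k}g_z^2\big),\qquad g\in H^1,
\]
with $(k,g)=(2,\phi)$ and $(1,\psi)$. To prove it for compactly supported $g$, multiply the identity $(U^{m-k})'=(k-m)(1-U)U^{2m-k}$ by $g^2$, integrate by parts and use Young's inequality. In general, apply this to $(|g|-\varepsilon)_+$ and let $\varepsilon\to0$. In particular $N_0$ and $M_0$ are equivalent, so the exponent $\alpha$ has no effect on the class of admissible data.
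\end{remark}

\end{document}
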